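\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gld}{\operatorname{gl.dim}}
\newcommand{\fd}{\operatorname{fin.dim}}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\lp}{{}^\perp}

\begin{document}
\title[Monomorphism categories and perpendicular categories]{Monomorphism categories, perpendicular categories, and the range of the reciprocity}
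\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $B$ be finite-dimensional algebras and $T$ a finitely generated $A$-module. We ask when the reciprocity $\Mon(B,\lp T)=\lp(T\otimes B)$ holds. For the categories of all modules we give a necessary and sufficient condition, with no hypothesis on $A$, $B$ or $T$. The same condition settles the question for finitely generated modules whenever $\gld B<\infty$ or $\thick(T)=\thick(DA)$. In particular, it determines all $T$ with $\mathcal S_n(\lp T)=\lp{\bf m}(T)$. Beyond this range we prove that, for finitely generated modules, no criterion of this form exists.

Over a perfect field we also determine all $B$ and all resolving $\X$ for which $\Mon(B,\X)$ is contravariantly finite. For $\X=A$-mod this happens exactly when $A$ or $B$ has finite global dimension.
\end{abstract}

\section*{\bf Introduction}

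Throughout, $A$ and $B$ are nonzero finite-dimensional algebras over a field $k$, and we put $\otimes=\otimes_k$, $\Lambda=A\otimes B$ and $D=\Hom_k(-,k)$. We fix a finitely generated left $A$-module $T$, and write $\lp T$ for the category of modules $M$ with $\Ext^i_A(M,T)=0$ for all $i\ge1$. For a full subcategory $\X$ of $A$-modules, the monomorphism category $\Mon(B,\X)$ of [HLXZ] consists of the $\Lambda$-modules $X$ such that ${}_BX$ is projective and $V\otimes_BX\in\X$ for every finitely generated right $B$-module $V$. If $B$ is the triangular matrix algebra $T_n(k)$ and $\X$ is closed under extensions, this is the category $\mathcal S_n(\X)$ of [Z1], and $T\otimes B$ is the module ${\bf m}(T)$ considered there.

P. Zhang [Z1, Theorem 3.1] discovered the reciprocity
$$\Mon(B,\lp T)=\lp(T\otimes B)\eqno({\rm R})$$
for $B=T_n(k)$, under the hypothesis that $DA$ has a finite resolution by modules in $\add T$. He also observed that this hypothesis is not necessary. The result was extended to path algebras in [SZ], to acyclic monomial algebras and cotilting modules in [ZX], and to all $B$ of finite global dimension, under the original hypothesis, in [Z2, Theorem 3.1].

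Exact conditions are known for $T=A$. X.-H. Luo and S. Zhu [LZ] proved that, for a non-semisimple acyclic monomial algebra $B$, (R) holds if and only if $A$ is left weakly Gorenstein. The ``if'' part for all $B$ of finite global dimension follows from the theorem of N. Gao, P. Zhang and S. Zhu [GZZ], together with [Z2]. For $B$ of infinite global dimension, the closest result we know is [HLXZ, Theorem A], which concerns Gorenstein-projective modules and assumes that $A$ or $B$ is Gorenstein.

We study (R) for arbitrary $B$ and $T$. Say that $T$ {\it detects monomorphisms} if every map $f$ between modules in $\lp T$, such that $\Hom_A(f,T)$ is surjective, is injective. Consider the following conditions, where $\thick(T)$ is the thick subcategory of $D^b(A\mbox{-mod})$ generated by $T$, and $\fd$ is the finitistic dimension.

\begin{itemize}
\item[(a)] Every module in $\lp B$ is projective.
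\item[(b)] $\fd B=0$, or $T$ detects monomorphisms.
\item[(c)] $\gld B<\infty$, or $\thick(T)=\thick(DA)$.
\end{itemize}

Our main result, Theorem 3.1, says that in the categories of all modules (R) is equivalent to the conjunction of (a), (b) and (c). For finitely generated modules, which is the setting of the results just cited, (R) is equivalent to (a) and (b) whenever (c) holds. Thus, for a non-semisimple $B$ of finite global dimension, (R) holds if and only if $T$ detects monomorphisms. If $T$ is self-orthogonal of finite injective dimension, this means precisely that $T$ is cotilting (Corollary 3.2). For cotilting $T$ and arbitrary $B$, (R) is equivalent to (a) (Corollary 3.3). The criterion for $\mathcal S_n$ holds over every Artin algebra (Proposition 3.8).

One would like a criterion of the same kind for finitely generated modules and all pairs $(B,T)$. There is none. We construct algebras $B_p$ and modules $T_q$, for $p,q\ge2$, such that (R) holds for $(B_p,T_q)$ if and only if $p\ne q$ (Theorem 5.1). So (R) cannot be expressed by finitely many conditions each involving only $B$ or only $(A,T)$.

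The reciprocity was introduced in [Z1] in order to decide when $\mathcal S_n(\X)$ is contravariantly finite, a question which starts with the case of $\mathcal S_2(A)$ in [RS]. For resolving $\X$, answers are given in [Z1] and [ZX] when $\X=\lp T$ with $T$ cotilting, and in [LZ] for all acyclic monomial algebras $B$. We treat every $B$, under a separability assumption which is automatic over perfect fields. The category $\Mon(B,\X)$ is contravariantly finite if and only if $\X$ is, and either $\gld B<\infty$ or all modules in $\X$ have finite projective dimension (Theorem 2.1). As a further application, the theorem of [GZZ] on weakly Gorenstein tensor products is extended to all Gorenstein algebras $B$ (Theorem 4.1).

\section{\bf Monomorphism categories}

We collect the basic isomorphisms, and then examine the modules which detect monomorphisms.

\subsection{} We work in two settings: that of {\it finitely generated modules} and that of {\it all modules}. The categories $\lp T$ and $\Mon(B,\X)$, and hence the conditions (R), (a) and (b), are understood in the setting at hand. The modules $T$, $U$ and $V$ are finitely generated in both. Lemmas 1.1--1.3 hold in both settings. We write $\bar B=B/\rad B$, and similarly for other algebras.

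The following is standard; compare [HLXZ, Section 2] and [Z2, Section 3].

\begin{lem}
Let $X$ be a $\Lambda$-module with projective resolution $P$, let $Y$ be an $A$-module, and let $U$ be a finitely generated $B$-module.

$(i)$ $DU\otimes_BP$ is a complex of projective $A$-modules with homology $\Tor^B_*(DU,X)$, and
$$\Ext^i_\Lambda(X,Y\otimes U)\cong H^i\Hom_A(DU\otimes_BP,Y).$$
If ${}_BX$ is projective, this group is $\Ext^i_A(DU\otimes_BX,Y)$.

$(ii)$ $\Ext^i_\Lambda(M\otimes B,X)\cong\Ext^i_A(M,X)$ and $\Ext^i_\Lambda(A\otimes N,X)\cong\Ext^i_B(N,X)$ for each $A$-module $M$ and each $B$-module $N$.

$(iii)$ $X\in\Mon(B,\lp T)$ if and only if ${}_BX$ is projective and $X\in\lp(T\otimes U)$ for all $U$. In particular, $\Mon(B,\lp T)\subseteq\lp(T\otimes B)$.
\end{lem}

\begin{proof}
The complex $P$ is also a projective resolution over $B$, and $DU\otimes_B\Lambda\cong A\otimes DU$. Since $Y\otimes U\cong\Hom_k(DU,Y)$, part $(i)$ follows by adjunction, and $(iii)$ follows from $(i)$. For $(ii)$, note that the left adjoints $-\otimes B$ and $A\otimes-$ of the restriction functors are exact and preserve projectives.
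\end{proof}

The next facts are also well known; see [Ba].

\begin{lem}
Suppose that a $B$-module $N$ has projective dimension $d$ with $0<d<\infty$. Then $N\notin\lp B$, and there is a non-split monomorphism between finitely generated projective $B$-modules. In particular, $\fd B>0$.
\end{lem}

\begin{proof}
Take a minimal projective resolution $Q$ of $N$. The nonzero group $\Ext^d_B(N,\bar B)$ is a quotient of $\Ext^d_B(N,B)$. The injective map $Q_d\to\rad Q_{d-1}$ sends an indecomposable summand of $Q_d$ into the radical of a finitely generated summand of $Q_{d-1}$. This gives the required monomorphism.
\end{proof}

\subsection{} Detection of monomorphisms extends from maps to complexes. For Gorenstein-projective modules, a lemma of this kind is used by D. Shen [Sh].

\begin{lem}
Assume that $T$ detects monomorphisms. Let $C=(\cdots\to C_1\to C_0)$ be a complex of projective $A$-modules such that $H^i\Hom_A(C,T)=0$ for $i\ge1$ and $H_i(C)=0$ for $i\gg0$. Then $H_i(C)=0$ for all $i\ge1$.
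\end{lem}

\begin{proof}
Suppose that $i\ge1$ is maximal with $H_i(C)\ne0$. Then $C_{\ge i}$ is a projective resolution of $M=\Cok(C_{i+1}\to C_i)$, so $M\in\lp T$. The induced map $f:M\to C_{i-1}$ satisfies $\Cok\Hom_A(f,T)=H^i\Hom_A(C,T)=0$. Hence $H_i(C)=\Ker f=0$, a contradiction.
\end{proof}

\subsection{} Call $T$ {\it self-orthogonal} if $T\in\lp T$. It is {\it cotilting} if, in addition, it has finite injective dimension and $DA$ has a finite resolution by modules in $\add T$. The next result makes the detection property explicit in the usual cases. Its proof works for any Artin algebra $A$.

\begin{prop}
In $(ii)$--$(iv)$ all modules are finitely generated.

$(i)$ If $DA$ lies in the closure of $\add T$ under extensions, direct summands and cokernels of monomorphisms, then $T$ detects monomorphisms, in both settings.

$(ii)$ A self-orthogonal $T$ detects monomorphisms if and only if each module in $\lp T$ embeds in a module in $\add T$.

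$(iii)$ A self-orthogonal $T$ of finite injective dimension detects monomorphisms if and only if it is cotilting.

$(iv)$ A module $T$ of injective dimension at most $1$ detects monomorphisms if and only if $\Hom_A(M,T)=0=\Ext^1_A(M,T)$ implies $M=0$.
\end{prop}

\begin{proof}
Let $f:M\to N$ be a map in $\lp T$ with $\Hom_A(f,T)$ surjective.

$(i)$ The modules $Y$ such that $M,N\in\lp Y$ and $\Hom_A(f,Y)$ is surjective form a class closed under the three operations. This class contains $DA$, so $f$ is injective.

$(ii)$ An embedding of $M$ in a module in $\add T$ factors through $f$, which gives sufficiency. For necessity, apply the definition to a left $\add T$-approximation of a module in $\lp T$.

$(iii)$ Sufficiency follows from $(i)$. Conversely, the left $\add T$-approximation of any $X\in\lp T$ gives an exact sequence
$$0\to X\to T^0\to X'\to0,\qquad T^0\in\add T,\quad X'\in\lp T.\eqno(1.1)$$
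High syzygies of $DA$ lie in $\lp T$. So the Auslander--Buchweitz theorem [AB, Theorem 1.1] gives an exact sequence $0\to Y\to X\to DA\to0$, where $X\in\lp T$ and $Y$ has a finite $\add T$-resolution. Both $Y$ and $DA$ are annihilated by $\Ext^1_A(X',-)$ for all $X'\in\lp T$, and hence so is $X$. Thus (1.1) splits for this $X$. Therefore $X\in\add T$, and $T$ is cotilting.

$(iv)$ For necessity, apply the definition to maps $M\to0$. For sufficiency, note that $\lp T$ is closed under submodules, so it contains $\Ker f$ and $\operatorname{Im}f$. Hence the restriction $\Hom_A(M,T)\to\Hom_A(\Ker f,T)$ is surjective. It is also zero, since each map $M\to T$ factors through $f$. Thus $\Ker f=0$.
\end{proof}

\section{\bf Contravariant finiteness of $\Mon(B,\X)$ in $\Lambda$-mod}

In this section all modules are finitely generated. A subcategory is {\it resolving} if it contains the projectives and is closed under extensions, direct summands and kernels of epimorphisms.

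\begin{thm}
Assume that $\bar A\otimes\bar B$ is semisimple, as is the case if $k$ is perfect or $B$ is a bound quiver algebra. Let $\X$ be a resolving subcategory of $A$-{\rm mod}. Then $\Mon(B,\X)$ is contravariantly finite in $\Lambda$-{\rm mod} if and only if the following two conditions hold:

$(i)$ $\X$ is contravariantly finite in $A$-{\rm mod};

$(ii)$ $\gld B<\infty$, or every module in $\X$ has finite projective dimension.
\end{thm}

A resolving contravariantly finite subcategory is functorially finite [KS, Corollary 0.3], and therefore has Auslander--Reiten sequences [AS, Theorem 2.4]. Taking $\X=A$-mod, we obtain the following.

\begin{cor}
Assume that $\bar A\otimes\bar B$ is semisimple. The category of $\Lambda$-modules which are projective over $B$ is contravariantly finite if and only if $\gld A<\infty$ or $\gld B<\infty$. In that case it is functorially finite and has Auslander--Reiten sequences.
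\end{cor}

\subsection{} We use two facts from [AR, Section 3] about a resolving subcategory $\mathcal C$ of the module category of an Artin algebra. Here $\mathcal C^\perp$ consists of the modules $Y$ with $\Ext^i(\mathcal C,Y)=0$ for all $i\ge1$.

\begin{itemize}
\item[(F1)] If $\mathcal C$ is contravariantly finite, then each module $N$ has exact sequences $0\to Y\to X\to N\to0$ and $0\to N\to Y'\to X'\to0$ with $X,X'\in\mathcal C$ and $Y,Y'\in\mathcal C^\perp$.
\item[(F2)] If each simple module has a right $\mathcal C$-approximation, then $\mathcal C$ is contravariantly finite. In that case every module in $\mathcal C$ is a direct summand of a module filtered by the minimal approximations of the simple modules.
\end{itemize}

Put $\M=\Mon(B,\X)$. A short exact sequence ending in $\M$ splits over $B$, so it remains exact under each $V\otimes_B-$. It follows that $\M$ is resolving. Clearly $M\otimes Q\in\M$ for $M\in\X$ and $Q$ a projective $B$-module. By Lemma 1.1$(i)$,
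$$Y\otimes U\in\M^\perp\quad\mbox{for all }Y\in\X^\perp\mbox{ and all }U.\eqno(2.1)$$

\subsection{} The obstruction to contravariant finiteness is the following.

\begin{lem}
Let $0\to K\to P\stackrel{\pi}{\to}E\to0$ be an exact sequence of cochain complexes of finitely generated $B$-modules, concentrated in degrees $\ge0$. Assume that each $P^i$ is projective, that $E$ has zero differential, and that $H^i(K)=0$ for $i\ge1$. Then some $E^i$ has finite projective dimension.
\end{lem}

\begin{proof}
Suppose not, and fix $m\ge0$. Let $E'=\bigoplus_{i\le m}E^i[-i]$, with inclusion $\iota:E'\to E$ and projection $\rho:E\to E'$. Let $\varepsilon:G\to E'$ be the direct sum of the shifted minimal projective resolutions of $E^0,\dots,E^m$. Each of these resolutions contributes a nonzero summand to $G^0$, so $\dim G^0>m$.

Let $j:G'\to G$ be the inclusion of the subcomplex in degrees $\ge0$. It is a bounded complex of projectives, and $K[1]$ is exact in degrees $\ge0$. So every chain map $G'\to K[1]$ is null-homotopic. Hence there is a chain map $\phi:G'\to P$ with $\pi\phi$ homotopic to $\iota\varepsilon j$.

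The map $\rho\pi$ factors through $P/P^{>m}$, which is also a bounded complex of projectives. Since $\varepsilon$ is a quasi-isomorphism, there is a chain map $\psi:P\to G$ with $\varepsilon\psi$ homotopic to $\rho\pi$. Then $\varepsilon\psi\phi$ is homotopic to $\varepsilon j$, and therefore $\psi\phi$ is homotopic to $j$.

The differential of $G$ has image in the radical. Consequently $\psi^0\phi^0-{\rm id}$ maps $G^0$ into $\rad G^0$, and $\psi^0:P^0\to G^0$ is surjective. Thus $\dim P^0>m$ for every $m$, which is impossible.
\end{proof}

\subsection{} Call a $\Lambda$-module $Z$ {\it good} if there is an exact sequence $0\to Y\to X\to Z\to0$ with $X\in\M$ and $Y\in\M^\perp$. In that case $X\to Z$ is a right $\M$-approximation.

\begin{lem}
If conditions $(i)$ and $(ii)$ of Theorem {\rm2.1} hold, then $\bar A\otimes\bar B$ is good.
\end{lem}

\begin{proof}
Let $0\to Z'\to Z\to Z''\to0$ be exact. We use two rules.

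\begin{itemize}
\item[($\alpha$)] If $Z'\in\M^\perp$ and $Z$ is good, then $Z''$ is good. This holds because $\M^\perp$ is closed under extensions.
\item[($\beta$)] If $Z'\in\M$ and $Z''$ is good, then $Z$ is good. To see this, pull the sequence back along the approximation of $Z''$.
\end{itemize}

By (F1), choose $0\to Y\to N_0\to\bar A\to0$ with $N_0\in\X$ and $Y\in\X^\perp$. By (2.1) and ($\alpha$), it suffices to prove that $N_0\otimes\bar B$ is good. Put $U_0=\bar B$ and choose exact sequences
$$0\to N_j\to Y_j\to N_{j+1}\to0,\qquad 0\to U_{j+1}\to Q_j\to U_j\to0,$$
where $Y_j\in\X^\perp$, $N_{j+1}\in\X$, and $Q_j\to U_j$ is a projective cover. If $N_j\in\X^\perp$, we take $Y_j=N_j$ and $N_{j+1}=0$.

The submodule $Z_j=N_j\otimes Q_j+Y_j\otimes U_{j+1}$ of $Y_j\otimes Q_j$ occurs in exact sequences
$$0\to N_j\otimes Q_j\to Z_j\to N_{j+1}\otimes U_{j+1}\to0,$$
$$0\to Y_j\otimes U_{j+1}\to Z_j\to N_j\otimes U_j\to0.$$
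By ($\beta$), (2.1) and ($\alpha$), if $N_{j+1}\otimes U_{j+1}$ is good, then so is $N_j\otimes U_j$. It remains to find $j$ with $N_j\otimes U_j=0$.

If $\gld B<\infty$, then $U_j=0$ for large $j$. Otherwise the modules in $\X$ have finite projective dimension, and by (F2) these dimensions have a common bound $d$. For $M\in\X$ and $i\ge1$ we then have $\Ext^i_A(M,N_d)\cong\Ext^{i+d}_A(M,N_0)=0$. So $N_d\in\X^\perp$ and $N_{d+1}=0$.
\end{proof}

\subsection{Proof of Theorem 2.1} Each simple $\Lambda$-module is a direct summand of $\bar A\otimes\bar B$. So $(i)$ and $(ii)$ imply contravariant finiteness, by Lemma 2.4 and (F2).

Conversely, assume that $\M$ is contravariantly finite. Let $N$ be an $A$-module and $X\to N\otimes B$ a right $\M$-approximation. We have ${}_AX\cong B\otimes_BX\in\X$, and $M\otimes B\in\M$ for all $M\in\X$. By adjunction, this map is also a right $\X$-approximation over $A$. Since $N$ is a direct summand of ${}_A(N\otimes B)$, we get $(i)$.

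Suppose that $(ii)$ fails. Then ${}_B\bar B$ and some $M\in\X$ both have infinite projective dimension. By (F1), there is an exact sequence $0\to Y\to X\to\bar A\otimes\bar B\to0$ with $X\in\M$ and $Y\in\M^\perp$. Let $F$ be the minimal projective resolution of $M$. We obtain an exact sequence of complexes of $B$-modules
$$0\to\Hom_A(F,Y)\to\Hom_A(F,X)\to\Hom_A(F,\bar A)\otimes\bar B\to0.$$
The first complex is exact in positive degrees, as $\Ext^i_A(M,Y)\cong\Ext^i_\Lambda(M\otimes B,Y)=0$ for $i\ge1$. The terms of the second are projective, since they lie in $\add{}_BX$. The third has zero differential, and each of its terms is a nonzero direct sum of copies of $\bar B$. This contradicts Lemma 2.3. \qed

\begin{rem}
The separability assumption was used only for sufficiency, and there it is needed. Let $K/k$ be purely inseparable of prime degree $p$, and take $A=K$ and $B=K[y]/(y^2)$. Then $\Lambda\cong K[x]/(x^p)\otimes_KB$. By Corollary 2.2 over the field $K$, the $\Lambda$-modules which are projective over $B$ do not form a contravariantly finite subcategory, although $\gld A=0$.
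\end{rem}

\section{\bf Monomorphism categories and perpendicular categories}

This section contains the criterion for the reciprocity and its first consequences.

\subsection{} Our main result is the following.

\begin{thm}
Let $A$ and $B$ be finite-dimensional algebras and $T$ a finitely generated $A$-module. Consider the conditions

{\rm(a)} every module in $\lp B$ is projective;

{\rm(b)} $\fd B=0$, or $T$ detects monomorphisms;

{\rm(c)} $\gld B<\infty$, or $\thick(T)=\thick(DA)$.

\smallskip
$(i)$ For all modules, $\Mon(B,\lp T)=\lp(T\otimes B)$ if and only if {\rm(a)}, {\rm(b)} and {\rm(c)} hold.

$(ii)$ For finitely generated modules, $\Mon(B,\lp T)=\lp(T\otimes B)$ implies {\rm(a)} and {\rm(b)}. The converse is true whenever {\rm(c)} holds.
\end{thm}

If $\gld B<\infty$, then (c) holds, and so does (a) by Lemma 1.2. Together with Proposition 1.4$(iii)$, this gives the following.

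\begin{cor}
Let $B$ be non-semisimple of finite global dimension. In either setting, {\rm(R)} holds if and only if $T$ detects monomorphisms. If $T$ is self-orthogonal of finite injective dimension, then {\rm(R)} holds for finitely generated modules if and only if $T$ is cotilting.
\end{cor}

A cotilting module satisfies (c), and it satisfies (b) by Proposition 1.4$(i)$. So the reciprocity for cotilting modules has the following exact range.

\begin{cor}
Let $T$ be cotilting and $B$ arbitrary. In either setting, {\rm(R)} holds if and only if every module in $\lp B$ is projective.
\end{cor}

This applies to algebras of infinite global dimension, such as
$$B_p=k[x_1,\dots,x_p]/(x_1,\dots,x_p)^2,\qquad p\ge2.$$
Indeed, the syzygy of a module in $\lp B_p$ is semisimple and lies in $\lp B_p$. It is therefore zero, because $\Ext^1_{B_p}(k,B_p)\ne0$.

\subsection{} We first prove the implications which hold in both settings. The module $X$ in the next proof generalizes a construction for $T_2(A)$ in [Z2].

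\begin{lem}
In either setting, {\rm(R)} implies {\rm(a)} and {\rm(b)}.
\end{lem}

\begin{proof}
If $N\in\lp B$, then $A\otimes N\in\lp(T\otimes B)$ by Lemma 1.1$(ii)$. By (R), the module $A\otimes N$ is projective over $B$, and hence so is $N$. This is (a).

For (b), assume $\fd B>0$. By Lemma 1.2, there is a non-split monomorphism $u:Q_1\to Q_0$ of finitely generated projective $B$-modules. Let $f:M\to N$ be a map in $\lp T$ with $\Hom_A(f,T)$ surjective. Define $X$ by the exact sequence
$$0\longrightarrow M\otimes Q_1\xrightarrow{\binom{f\otimes1}{1\otimes u}}(N\otimes Q_1)\oplus(M\otimes Q_0)\longrightarrow X\longrightarrow0.$$
By Lemma 1.1$(ii)$, the first two terms lie in $\lp(T\otimes B)$, and $\Hom_\Lambda(f\otimes1,T\otimes B)$ is surjective. Hence $X\in\lp(T\otimes B)$, and (R) shows that ${}_BX$ is projective.

Choose a vector space complement to $\Ker f$ in $M$. The resulting decomposition of the sequence over $B$ shows that $\Ker f\otimes\Cok u$ is a direct summand of ${}_BX$. Since $\Cok u$ is not projective, $\Ker f=0$.
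\end{proof}

\begin{lem}
In either setting, {\rm(a)}, {\rm(b)} and {\rm(c)} together imply {\rm(R)}.
\end{lem}

\begin{proof}
By Lemma 1.1$(iii)$, we must show that each $X\in\lp(T\otimes B)$ lies in $\Mon(B,\lp T)$. Let $P$ be a projective resolution of $X$, and put $C=DB\otimes_BP$. By Lemma 1.1$(i)$,
$$H^i\Hom_A(C,T)=0\quad(i\ge1),\qquad DH_i(C)\cong\Ext^i_B(X,B).\eqno(3.1)$$

{\it Step 1: ${}_BX$ has finite projective dimension.} By (c) we may assume $DA\in\thick(T)$. The objects $Y$ of $D^b(A\mbox{-mod})$ with $H^i\Hom_A(C,Y)=0$ for $i\gg0$ form a thick subcategory containing $T$. It therefore contains $DA$, which means that $H_i(C)=0$ for $i\gg0$. By (3.1), a high syzygy of ${}_BX$ lies in $\lp B$. It is projective by (a).

{\it Step 2: ${}_BX$ is projective.} If $\fd B=0$, this follows from Step 1 and Lemma 1.2. Otherwise $T$ detects monomorphisms. By Step 1, $H_i(C)=0$ for $i\gg0$, so Lemma 1.3 gives $H_i(C)=0$ for all $i\ge1$. Hence ${}_BX\in\lp B$, and (a) applies.

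{\it Step 3: $V\otimes_BX\in\lp T$ for all $V$.} By Step 2 and Lemma 1.1$(i)$, we have $DB\otimes_BX\in\lp T$. Let $V^m$ be the $m$-th cosyzygy of $V$. Applying the exact functor $-\otimes_BX$ to a minimal injective resolution of $V$, we get
$$\Ext^i_A(V\otimes_BX,T)\cong\Ext^{i+m}_A(V^m\otimes_BX,T)\qquad(i\ge1,\ m\ge0).$$
By (c), either $V^m=0$ for large $m$, or $T$ has finite injective dimension. In both cases the right side vanishes for large $m$.
\end{proof}

\subsection{} To prove the necessity of (c) we need unbounded complexes, whose terms may be infinitely generated.

\begin{lem}
Let $\Gamma$ be a finite-dimensional algebra, and let $Y,Y'$ be finitely generated $\Gamma$-modules with $Y'\notin\thick(Y)$. Then there is a complex $Q$ of projective $\Gamma$-modules such that $\Hom_\Gamma(Q,Y)$ is exact and $\Hom_\Gamma(Q,Y')$ is not.
\end{lem}

\begin{proof}
Let $\mathbf K$ be the homotopy category of complexes of injective right $\Gamma$-modules. By H. Krause [K, Lemma 2.1 and Proposition 2.3], $\mathbf K$ is compactly generated, and taking injective resolutions gives an equivalence $\mathbf i$ from $D^b(\mbox{mod-}\Gamma)$ to its subcategory of compact objects. Moreover,
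$$\Hom_{\mathbf K}(\mathbf iN,I[n])\cong H^n\Hom_\Gamma(N,I)$$
for each finitely generated right module $N$ and each $I\in\mathbf K$.

Put $y=\mathbf iDY$ and $y'=\mathbf iDY'$, and let $\mathbf L$ be the localizing subcategory generated by $y$. By A. Neeman [N, Sections 1--2], the compact objects of $\mathbf K$ lying in $\mathbf L$ are exactly those in $\thick(y)$. Furthermore, there is a triangle $z\to y'\to I\to z[1]$ with $z\in\mathbf L$ and $\Hom_{\mathbf K}(y,I[n])=0$ for all $n$. Since $y'\notin\thick(y)$, it is not a summand of $z$, so the map $y'\to I$ is nonzero. Thus $\Hom_\Gamma(DY,I)$ is exact and $\Hom_\Gamma(DY',I)$ is not.

Put $Q=DI$. Its terms are flat, and hence projective. For each finitely generated $\Gamma$-module $Z$ we have
$$\Hom_\Gamma(Q,Z)\cong D(DZ\otimes_\Gamma DI)\cong DD\Hom_\Gamma(DZ,I).$$
So $Q$ has the required properties.
\end{proof}

We now tensor two such complexes, each of which supplies the exactness that the other lacks. For earlier examples of Gorenstein-projective modules over a tensor product which do not come from the factors, see [HLXZ], and compare [Kv].

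\begin{prop}
Suppose that {\rm(c)} fails. Then there is an exact complex $W$ of projective $\Lambda$-modules such that $\Hom_\Lambda(W,T\otimes B)$ is exact, but the cokernel of some differential of $W$ is not in $\Mon(B,\lp T)$.
\end{prop}

\begin{proof}
Let $Q$ and $P$ be complexes of projective modules over $A$ and $B$, respectively. Let $W=Q\otimes P$ be the total complex formed with direct sums. For finitely generated modules ${}_AY$ and ${}_BU$ we have
$$\Hom_\Lambda(W,Y\otimes U)\cong D\big((DY\otimes_AQ)\otimes(DU\otimes_BP)\big).$$
By the K\"unneth formula over $k$,
$$\Hom_\Lambda(W,Y\otimes U)\mbox{ is exact}\iff\Hom_A(Q,Y)\mbox{ or }\Hom_B(P,U)\mbox{ is exact}.\eqno(3.2)$$
Since $\gld B=\infty$, the module $\bar B$ lies neither in $\thick(DB)$ nor in $\thick(B)$. We choose $Q$ and $P$ by Lemma 3.6, in one of two ways.

If $DA\notin\thick(T)$, let $\Hom_A(Q,T)$ and $\Hom_B(P,DB)$ be exact, while $\Hom_A(Q,DA)$ and $\Hom_B(P,\bar B)$ are not.

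Otherwise $T\notin\thick(DA)$. In this case let $\Hom_A(Q,DA)$ and $\Hom_B(P,B)$ be exact, while $\Hom_A(Q,T)$ and $\Hom_B(P,\bar B)$ are not.

In both cases (3.2) shows that $DW\cong\Hom_\Lambda(W,DA\otimes DB)$ and $\Hom_\Lambda(W,T\otimes B)$ are exact. It also shows that $\Hom_\Lambda(W,Z)$ is not exact for $Z=(T\oplus DA)\otimes\bar B$. So some cokernel of $W$ is not in $\lp Z$. But $\Mon(B,\lp T)\subseteq\lp Z$ by Lemma 1.1$(i)$.
\end{proof}

\subsection{Proof of Theorem 3.1} Lemmas 3.4 and 3.5 prove everything except that (R) implies (c) for all modules. If (c) fails, take $W$ as in Proposition 3.7. All its cokernels lie in $\lp(T\otimes B)$, and one of them is not in $\Mon(B,\lp T)$. So (R) fails. \qed

\subsection{} Theorem 3.1 of [Z1] is stated for Artin algebras, and for $\mathcal S_n$ the criterion holds in that generality. Identify a $T_n(A)$-module $X$ with a chain of maps $\phi_i:X_{i+1}\to X_i$, $1\le i<n$. Then $\mathcal S_n(\X)$ consists of the chains of monomorphisms with all $X_i$ and all $\Cok\phi_i$ in $\X$. Let ${\bf m}_i(T)$ be the chain with $X_j=T$ for $j\le i$, identity maps between these terms, and $X_j=0$ for $j>i$. Then ${\bf m}(T)=\bigoplus_{i=1}^n{\bf m}_i(T)$.

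\begin{prop}
Let $A$ be an Artin algebra and $n\ge2$. For finitely generated modules, $\mathcal S_n(\lp T)=\lp{\bf m}(T)$ if and only if $T$ detects monomorphisms.
\end{prop}

\begin{proof}
By [Z1, Lemma 3.4$(i)$], for $1\le i<n$ we have
$$\Ext^j(X,{\bf m}_n(T))\cong\Ext^j_A(X_1,T),\qquad\Ext^j(X,{\bf m}_n(T)/{\bf m}_i(T))\cong\Ext^j_A(X_{i+1},T).$$
For $j=0$, the quotient map induces $\Hom_A(\phi_1\cdots\phi_i,T)$. The long exact sequences show that $X\in\lp{\bf m}(T)$ if and only if all $X_i\in\lp T$ and all $\Hom_A(\phi_1\cdots\phi_i,T)$ are surjective. The last condition is equivalent to the surjectivity of all $\Hom_A(\phi_i,T)$. For $T=A$ and $n=2$, this description appears in [Z2].

A monomorphism $\phi$ in $\lp T$ has its cokernel in $\lp T$ if and only if $\Hom_A(\phi,T)$ is surjective. Hence $\mathcal S_n(\lp T)$ consists of those $X\in\lp{\bf m}(T)$ for which all $\phi_i$ are injective. This proves sufficiency. For necessity, use chains with $X_i=0$ for $i>2$.
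\end{proof}

Together with Proposition 1.4$(iv)$, this explains the example in [Z1, Remark 3.10]. There $A$ is hereditary and $T$ is the sum of the simple modules, so $\Hom_A(M,T)\ne0$ for every $M\ne0$.

\section{\bf Application to Gorenstein algebras}

We now take $T=A$.

\subsection{} An algebra is {\it Gorenstein} if it has finite self-injective dimension on both sides. The algebra $A$ is {\it left weakly Gorenstein} if each finitely generated module in $\lp A$ is Gorenstein-projective. By C. M. Ringel and P. Zhang [RZ, Theorem 1.2], this holds if and only if each such module is torsionless, that is, embeds in a projective module. By Proposition 1.4$(ii)$, it is equivalent to ask that ${}_AA$ detects monomorphisms. The next theorem is due to [GZZ] when $\gld B<\infty$.

\begin{thm}
Let $B$ be a Gorenstein algebra. Then $A\otimes B$ is left weakly Gorenstein if and only if $A$ is.
\end{thm}

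\begin{proof}
All modules are finitely generated. Suppose that $\Lambda$ is left weakly Gorenstein and $M\in\lp A$. Then $M\otimes B\in\lp\Lambda$ by Lemma 1.1$(ii)$. So $M\otimes B$ is torsionless over $\Lambda$, and $M$ is torsionless over $A$.

Conversely, suppose that $A$ is left weakly Gorenstein. Let $X\in\lp\Lambda$, with projective resolution $P$. Since $DB$ has finite projective dimension, Lemma 1.3 applies to $DB\otimes_BP$, with $T=A$. It follows that ${}_BX\in\lp B$, and that $M=DB\otimes_BX$ lies in $\lp A$. So $M$ is torsionless. So is ${}_BX$, by Proposition 1.4$(i)$ and $(ii)$ applied to ${}_BB$.

Consider the $\Lambda$-map
$$X\longrightarrow\Hom_k(DB,DB\otimes_BX)\cong M\otimes B,\qquad x\mapsto(g\mapsto g\otimes x).$$
The same formula defines a natural map for every $B$-module. This map is injective for ${}_BB$, and hence for every torsionless $B$-module. Thus $X$ embeds in $M\otimes B$, which is a torsionless $\Lambda$-module.
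\end{proof}

\subsection{} In the setting of all modules, the reciprocity characterizes Gorenstein algebras.

\begin{cor}
Let $\gld B=\infty$, and work with all modules.

$(i)$ If $A$ is not Gorenstein, then some Gorenstein-projective $\Lambda$-module is not in $\Mon(B,\lp A)$.

$(ii)$ If $B$ satisfies {\rm(a)}, then $A$ is Gorenstein if and only if $\lp\Lambda=\Mon(B,\lp A)$.
\end{cor}

\begin{proof}
The algebra $A$ is Gorenstein if and only if $\thick(A)=\thick(DA)$. For $(i)$, apply Proposition 3.7 with $T=A$. The complex $W$ is totally acyclic, since each projective $\Lambda$-module is a summand of a product of copies of $\Lambda$. Part $(ii)$ follows from $(i)$ and Corollary 3.3.
\end{proof}

Thus, if neither $A$ nor $B$ is Gorenstein, the description of Gorenstein-projective modules in [HLXZ, Theorem A] never holds in the category of all modules.

\section{\bf Limits of the criterion}

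In this section all modules are finitely generated. We show that Theorem 3.1$(ii)$ has no extension of the same form to the pairs for which (c) fails.

\subsection{} Recall that $B_p=k[x_1,\dots,x_p]/(x_1,\dots,x_p)^2$.

\begin{thm}
$(i)$ Suppose that $\gld B=\infty$ and $\fd B^{op}<\infty$. Then there are an algebra $A$ and an $A$-module $T$ detecting monomorphisms for which {\rm(R)} fails.

$(ii)$ For each $q\ge2$ there are an algebra $A_q$ and an $A_q$-module $T_q$ detecting monomorphisms such that, for all $p\ge2$,
$$\Mon(B_p,\lp T_q)=\lp(T_q\otimes B_p)\iff p\ne q.$$
\end{thm}

All pairs in $(ii)$ satisfy (a) and (b). By Theorem 3.1 and the case $p=q$, we have $\thick(T_q)\ne\thick(DA_q)$, so none of them satisfies (c). Hence, for finitely generated modules, (c) is not necessary, and it cannot be omitted.

More is true. Divide the algebras $B$ into finitely many classes in any way. Some class contains $B_p$ and $B_q$ with $p\ne q$, and these behave differently with respect to $T_q$. So no Boolean combination of finitely many properties of $B$ and of $(A,T)$ is equivalent to (R).

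\subsection{} Let $\Gamma$ be a finite-dimensional algebra with $d=\fd\Gamma<\infty$. Let $L$ be the $d$-th syzygy of the right module $\bar\Gamma$, and put
$$A=\begin{pmatrix}\Gamma&0\\L&k\end{pmatrix}.$$
An $A$-module is a triple $M=(M',M'',\mu)$, consisting of a $\Gamma$-module $M'$, a vector space $M''$ and a linear map $\mu:L\otimes_\Gamma M'\to M''$. Write $c(M)=\Cok\mu$, and set
$$T=(D\Gamma,0,0)\oplus(0,k,0).$$
There is a natural isomorphism
$$\Hom_A(M,T)\cong D(M'\oplus c(M)).\eqno(5.1)$$

\begin{lem}
We have $M\in\lp T$ if and only if $\mu$ is injective and $\Tor^\Gamma_i(L,M')=0$ for all $i\ge1$. The module $T$ detects monomorphisms.
\end{lem}

\begin{proof}
Let $F$ be a projective resolution of $M$. Then $F'$ is a projective resolution of $M'$, and
$$0\to L\otimes_\Gamma F'\to F''\to c(F)\to0$$
is exact. Thus $H_1(c(F))\cong\Ker\mu$, and $H_{i+1}(c(F))\cong\Tor^\Gamma_i(L,M')$ for $i\ge1$. The first assertion follows from (5.1).

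Let $f:M\to N$ be a map in $\lp T$ with $\Hom_A(f,T)$ surjective. By (5.1), $f'$ and $c(f)$ are injective. For $C=\Cok f'$ and $i\ge2$ we get
$$\Tor^\Gamma_{i+d}(\bar\Gamma,C)\cong\Tor^\Gamma_i(L,C)=0.$$
So $C$ has finite projective dimension, which is then at most $d$. Hence $\Tor^\Gamma_1(L,C)=0$, and $L\otimes_\Gamma f'$ is injective. The maps $\mu$ of $M$ and $N$ are injective, so the snake lemma shows that $f''$ is injective.
\end{proof}

\begin{lem}
Let $B$ be any algebra and $X$ an $A\otimes B$-module. Then $X\in\lp(T\otimes U)$ for all $U$ if and only if ${}_AX\in\lp T$ and the $B$-modules $X'$ and $c(X)$ are projective.
\end{lem}

\begin{proof}
Let $P$ be a projective resolution of $X$ over $\Lambda$. Then $G=P'\oplus c(P)$ is a complex of projective $B$-modules. By Lemma 1.1$(i)$ and (5.1),
$$\Ext^i_\Lambda(X,T\otimes U)\cong DH_i(DU\otimes_BG).$$
For $U=DB$, these groups vanish for all $i\ge1$ exactly when ${}_AX\in\lp T$. In that case $G$ resolves $X'\oplus c(X)$, and the groups for general $U$ are $D\Tor^B_i(DU,X'\oplus c(X))$.
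\end{proof}

\subsection{Proof of Theorem 5.1} $(i)$ Take $\Gamma=B^{op}$. Then $L$ is the $d$-th syzygy of ${}_B\bar B$, so it is not projective. On the projective $A$-module $X=(\Gamma,L,{\rm id})$, let $B$ act through right multiplication by $\Gamma$. Then $X'\cong B$ and $c(X)=0$, so $X\in\lp(T\otimes B)$ by Lemma 5.3. But ${}_BX\cong B\oplus L$ is not projective.

$(ii)$ Take $\Gamma=B_q$, so that $d=0$ and $L=k$. Let $A_q$ and $T=T_q$ be the resulting algebra and module. For $p=q$, (R) fails by the proof of $(i)$.

Let $p\ne q$, put $B=B_p$, and let $X\in\lp(T\otimes B)$. The sequence $0\to k^p\to B\to k\to0$ gives
$$\Ext^i_\Lambda(X,T\otimes k)\cong\Ext^{i+1}_\Lambda(X,T\otimes k)^p\qquad(i\ge1).$$
The dimension of each of these spaces is thus divisible by every power of $p$, so the spaces are zero. Hence $X\in\lp(T\otimes U)$ for all $U$. By Lemmas 5.2 and 5.3, $X'$ is projective over $\Gamma$ and over $B$, the map $\mu$ is injective, and $c(X)$ is projective over $B$.

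Put $N=k\otimes_\Gamma X'$ and $\beta_i=\dim\Tor^B_i(k,N)$. Tensoring $0\to k^q\to\Gamma\to k\to0$ with $X'$ gives an exact sequence of $B$-modules
$$0\to N^q\to X'\to N\to0.$$
Therefore $\beta_2=q\beta_1$. On the other hand, $0\to k^p\to B\to k\to0$ gives $\beta_2=p\beta_1$. So $\beta_1=0$, and ${}_BN$ is projective. Now $X''$ is an extension of $c(X)$ by $N$, so ${}_BX=X'\oplus X''$ is projective. By Lemma 1.1$(iii)$, $X\in\Mon(B,\lp T)$. \qed

\begin{rem}
$(i)$ Even when (a) holds, the original hypothesis of [Z1] does not imply (R) for $B$ of infinite global dimension. Let $B$ be the radical square zero algebra with a loop $y$ at a vertex $e$ and one further arrow, to or from a second vertex, oriented so that $\dim Be=3$ and $\dim eB=2$. The simple module at $e$ has a non-split extension by the other simple module, which is projective. Syzygies are semisimple, so (a) follows from Lemma 1.2.

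Take $A=k[t]/(t^2)$ and $T=A\oplus k$. Then $DA\in\add T$ and $\lp T=\add A$. Let $t$ act on $X=Be$ as right multiplication by $y$. The $A$-module $DB\otimes_BX\cong D(eB)$ is free, so $X\in\lp(T\otimes B)$. But ${}_AX$ has odd dimension, so $X\notin\Mon(B,\lp T)$.

$(ii)$ We do not know whether the assumption $\fd B^{op}<\infty$ in Theorem 5.1$(i)$ can be removed. In the setting of all modules no such assumption is needed: by Theorem 3.1$(i)$, the module $T=DA\oplus\bar A$ is a counterexample whenever $A$ and $B$ both have infinite global dimension.
\end{rem}

\begin{thebibliography}{HLXZ}

\bibitem[AB]{AB} M. Auslander, R.-O. Buchweitz, The homological theory of maximal Cohen--Macaulay approximations, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem[AR]{AR} M. Auslander, I. Reiten, Applications of contravariantly finite subcategories, Adv. Math. 86 (1991), 111--152.

\bibitem[AS]{AS} M. Auslander, S. O. Smal\o, Almost split sequences in subcategories, J. Algebra 69 (1981), 426--454.

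\bibitem[Ba]{Ba} H. Bass, Finitistic dimension and a homological generalization of semi-primary rings, Trans. Amer. Math. Soc. 95 (1960), 466--488.

\bibitem[GZZ]{GZZ} N. Gao, P. Zhang, S. Zhu, Weakly Gorensteinness of tensor algebras and Morita algebras, arXiv:2512.16072.

\bibitem[HLXZ]{HLXZ} W. Hu, X.-H. Luo, B.-L. Xiong, G. Zhou, Gorenstein projective bimodules via monomorphism categories and filtration categories, arXiv:1702.08669.

\bibitem[K]{K} H. Krause, The stable derived category of a noetherian scheme, Compos. Math. 141 (2005), 1128--1162.

\bibitem[KS]{KS} H. Krause, \O. Solberg, Applications of cotorsion pairs, J. London Math. Soc. 68 (2003), 631--650.

\bibitem[Kv]{Kv} S. Kvamme, Gorenstein projective objects in functor categories, Nagoya Math. J. 240 (2020), 1--41.

\bibitem[LZ]{LZ} X.-H. Luo, S. Zhu, Separated monic correspondence of cotorsion pairs and semi-Gorenstein-projective modules, arXiv:2210.17231.

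\bibitem[N]{N} A. Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.

\bibitem[RS]{RS} C. M. Ringel, M. Schmidmeier, The Auslander--Reiten translation in submodule categories, Trans. Amer. Math. Soc. 360 (2008), 691--716.

\bibitem[RZ]{RZ} C. M. Ringel, P. Zhang, Gorenstein-projective and semi-Gorenstein-projective modules, Algebra Number Theory 14 (2020), 1--36.

\bibitem[Sh]{Sh} D. Shen, A description of Gorenstein projective modules over the tensor products of algebras, arXiv:1602.00116.

\bibitem[SZ]{SZ} K. Song, P. Zhang, Monomorphism operator and perpendicular operator, arXiv:1301.2853.

\bibitem[Z1]{Z1} P. Zhang, Monomorphism categories, cotilting theory, and Gorenstein-projective modules, arXiv:1101.3872.

\bibitem[Z2]{Z2} P. Zhang, Monic modules and semi-Gorenstein-projective modules, arXiv:2208.05690.

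\bibitem[ZX]{ZX} P. Zhang, B.-L. Xiong, Separated monic representations II: Frobenius subcategories and RSS equivalences, arXiv:1707.04866.

\end{thebibliography}
\end{document}
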